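\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Sch}{\mathfrak S}

\title{The Fan--Guo upper bound theorem\\ from the definition of Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan and Guo proved that the Schubert polynomial $\Sch_w$ equals its upper bound
$\sum_{C\le D(w)}x^C$ if and only if $w$ avoids $1423$ and $1432$. The known proofs
combine the Kra\'skiewicz--Pragacz theorem with a study of linear relations among
products of minors. We give a short proof that uses only the divided difference
recursion defining $\Sch_w$. We also prove the companion theorem for key
polynomials without using modules.
\end{abstract}

\section{Introduction}

Write $[t]=\{1,\dots,t\}$. The transposition $s_i=(i,i+1)$ acts on subsets of $[n]$
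and on the variables $x_1,\dots,x_n$. Put $\partial_if=(f-s_if)/(x_i-x_{i+1})$.
If $g$ is symmetric in $x_i,x_{i+1}$, then $\partial_ig=0$ and
$\partial_i(gf)=g\,\partial_if$. The Schubert polynomials of the permutations
$w=w_1\cdots w_n$ of $[n]$ are defined \cite{LS,Mac} by
\[
\Sch_{n\cdots21}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1},\qquad
\Sch_{ws_i}=\partial_i\Sch_w\quad\text{if }w_i>w_{i+1},
\]
where $ws_i$ is $w$ with $w_i$ and $w_{i+1}$ exchanged. The key polynomials of
$\alpha\in\mathbb Z_{\ge0}^n$ are defined using $\pi_if=\partial_i(x_if)$:
\[
\kappa_\alpha=x^\alpha\quad\text{if }\alpha_1\ge\dots\ge\alpha_n,\qquad
\kappa_{s_i\alpha}=\pi_i\kappa_\alpha\quad\text{if }\alpha_i>\alpha_{i+1}.
\]

A \emph{diagram} $D$ is a finite set of boxes $(i,j)$, with row index $i\in[n]$
increasing downward and column index $j\ge1$. Its columns are the sets
$D_j=\{i:(i,j)\in D\}$. For $R,S\subseteq[n]$, write $R\le S$ if $|R|=|S|$ and, for
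every $t$, the $t$-th least element of $R$ is at most that of $S$. Write $C\le D$
if $C_j\le D_j$ for all $j$. Set
\[
F_S=\sum_{R\le S}\ \prod_{i\in R}x_i,\qquad
M_D=\prod_jF_{D_j}=\sum_{C\le D}\ \prod_{(i,j)\in C}x_i .
\]
In particular, $F_{[t]}=x_1\cdots x_t$. The Rothe and skyline diagrams are
\[
D(w)=\{(i,w_p): i<p,\ w_i>w_p\},\qquad D(\alpha)=\{(i,j):1\le j\le\alpha_i\}.
\]
We write $M_w=M_{D(w)}$ and $M_\alpha=M_{D(\alpha)}$. These are the polynomials
$\mathrm{Max}_w$ and $\mathrm{Max}_\alpha$ of \cite{FG}.

\begin{theorem}[Fan--Guo \cite{FG}]\label{main}
$\Sch_w=M_w$ if and only if $w$ avoids the patterns $1423$ and $1432$.
\end{theorem}

\begin{theorem}[Fan--Guo \cite{FG}]\label{key}
$\kappa_\alpha=M_\alpha$ if and only if there are no $i<j$ with
$\alpha_j-\alpha_i\ge2$.
\end{theorem}

\paragraph{Previous proofs.}
Fan and Guo start from the theorem of Kra\'skiewicz and Pragacz \cite{KP} that
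$\Sch_w$ is the dual character of a flagged Weyl module. They then decide when the
products of minors spanning this module are linearly independent. Lin, Peng and
Sun \cite{LPS} extended the criterion to the modules of arbitrary diagrams, as
conjectured in \cite{MST}. They prove independence by leading monomials, and they
shorten the proof of dependence to a Laplace expansion attached to a minimal
forbidden configuration. Han, Ma and Sun \cite{HMS} extended it further to blocks
of columns. They prove independence by matrix interpolation and take dependence
from \cite{LPS}. All three need \cite{KP} to reach Theorem~\ref{main}. The ``if''
half can also be deduced from the tableau formula for $1432$-avoiding permutations
in \cite{FG2}, whose proof is considerably longer.

\paragraph{What is new.}
The contribution of this note is the proof. Section~2 proves both halves of
Theorem~\ref{main} from the definitions above and quotes no other result. It needs
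no modules, determinants, tableaux or pipe dreams, and no choice of a minimal
pattern occurrence. The main new step is to deduce the ``only if'' half from the
``if'' half, by applying divided differences to the last row of $D(w)$.

For the ``if'' half we use induction on the first ascent, which is standard and is
used in \cite{FG2}; checking a formula against divided differences in this way goes
back to Wachs \cite{W}. Here the check reduces to a single column. Working at the
last descent is familiar from the transition method of Lascoux and
Sch\"utzenberger (see \cite{Mac}). We neither use nor reprove the coefficientwise
inequality $\Sch_w\le M_w$ or the results on general diagrams.

\section{Proof of Theorem \ref{main}}

Call a box $(i,j)\in D$ \emph{movable} if $(h,j)\notin D$ for some $h<i$. For a box
of $D(w)$, this says that $w_h<j$ for some $h<i$. So row $i$ of $D(w)$ has at least
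two movable boxes exactly when there are $h<i<p<q$ with $w_h<w_p<w_i$ and
$w_h<w_q<w_i$. Hence
\begin{center}
\emph{$w$ avoids $1423$ and $1432$ $\iff$ each row of $D(w)$ has at most one
movable box.}
\end{center}
Call such a permutation \emph{good}. Let $s_iD$ denote $D$ with rows $i$ and $i+1$
exchanged.

\begin{lemma}
Suppose that rows $i$ and $i+1$ of $D$ occupy the same columns, except that row
$i+1$ may have one extra box. Then $M_D=\partial_i(x_iM_{s_iD})$.
\end{lemma}

\begin{proof}
For sets of equal size, $R\le S$ means that $|R\cap[t]|\ge|S\cap[t]|$ for
$0\le t\le n$. Applying $s_i$ to $R$ or to $S$ affects only the inequality for
$t=i$. Every column $S$ of $D$ has $i\notin S$ or $i+1\in S$, and this inequality
then follows from the one for $t=i-1$ or $t=i+1$, respectively. So every factor
$F_S$ of $M_D$ is symmetric in $x_i,x_{i+1}$.

Suppose there is an extra box, and let $S$ be its column. The sets $R\le s_iS$ are
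obtained from the sets $R\le S$ by discarding those with $|R\cap[i]|=|S\cap[i]|$.
The discarded sets omit $i$ and contain $i+1$, by the inequalities for $t=i\pm1$.
Thus $F_{s_iS}=F_S-x_{i+1}H$, with $H$ free of $x_i$ and $x_{i+1}$.

So, with or without an extra box, $x_iM_D-x_iM_{s_iD}$ is symmetric in
$x_i,x_{i+1}$. Therefore $\partial_i(x_iM_{s_iD})=\partial_i(x_iM_D)=M_D$.
\end{proof}

\subsection*{Part 1. If $w$ is good, then $\Sch_w=M_w$}

We use downward induction on the number of inversions. For $w=n\cdots21$ the columns
are $[n-1],\dots,[1]$, and the claim is clear. Otherwise take $i$ with
$w_1>\dots>w_i<w_{i+1}$, and let $v=ws_i$.

Then $v$ is good. Indeed, a forbidden pattern in $v$ would have to use both $v_i$
and $v_{i+1}$. But both patterns begin with their least entry, and $v_{i+1}=w_i$ has
no smaller entry to its left.

The diagram $D(v)$ is $s_iD(w)$ with the box $(i,w_i)$ added. This box changes its
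column from $[i-1]$ to $[i]$, so $M_v=x_iM_{s_iD(w)}$. Since $w_i<w_{i+1}$, every box
in row $i$ of $D(w)$ has a box directly below it. The other boxes of row $i+1$ are
movable, so there is at most one of them. The Lemma and the induction hypothesis
give
\[
M_w=\partial_iM_v=\partial_i\Sch_v=\Sch_w .
\]

\subsection*{Part 2. If $\Sch_w=M_w$, then $w$ is good}

We use upward induction on the number of inversions. The identity is good. Otherwise
let $k$ be the last descent of $w$, so that $w_k>w_{k+1}<\dots<w_n$. Let
$j_1<\dots<j_c$ be the entries after $w_k$ that are smaller than $w_k$, and put
$m=k+c-1$. Slide $w_k$ to the right to obtain $v$ and $u$:
\begin{align*}
w&=w_1\cdots w_{k-1}\ \ w_k\ j_1\cdots j_{c-1}\ j_c\ \cdots,\\
v&=w_1\cdots w_{k-1}\ \ j_1\cdots j_{c-1}\ w_k\ j_c\ \cdots,
 &\Sch_v&=\partial_{m-1}\cdots\partial_k\Sch_w,\\
u&=w_1\cdots w_{k-1}\ \ j_1\cdots j_{c-1}\ j_c\ w_k\ \cdots,
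 &\Sch_u&=\partial_m\Sch_v .
\end{align*}
(If $c=1$, then $v=w$ and the product of operators is empty.) The diagram $D(u)$ lies
in the first $k-1$ rows, and
\begin{equation}\label{diagrams}
D(w)=D(u)\cup\{(k,j_1),\dots,(k,j_c)\},\qquad D(v)=D(u)\cup\{(m,j_c)\}.
\end{equation}

Let $S\subseteq[k-1]$ and $p\ge k$. Sorting the sets $R\le S\cup\{p\}$ by their
largest element gives
\[
F_{S\cup\{p\}}=(x_k+\dots+x_p)F_S+G_S,
\]
where $G_S$ collects the terms with $R\subseteq[k-1]$ and does not depend on $p$.
If $S\ne[k-1]$, then $R=[\,|S|+1\,]$ contributes to $G_S$. Put $r_t=G_S/F_S$ for
$S=D(u)_{j_t}$. Thus $r_t$ is a rational function of $x_1,\dots,x_{k-1}$. Its value at
$(1,\dots,1)$ is nonnegative, and is positive if $(k,j_t)$ is movable in $D(w)$.
By \eqref{diagrams},
\begin{equation}\label{products}
M_w=M_u\,(x_k+r_1)\cdots(x_k+r_c),\qquad M_v=M_u\,(x_k+\dots+x_m+r_c).
\end{equation}

Iterating $\partial_p\frac1{1-zx_p}=\frac z{(1-zx_p)(1-zx_{p+1})}$ gives
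\[
\partial_{m-1}\cdots\partial_k\,\frac1{1-zx_k}
=\frac{z^{c-1}}{(1-zx_k)\cdots(1-zx_m)} .
\]
So this operator sends $x_k^c$ to $x_k+\dots+x_m$, sends $x_k^{c-1}$ to $1$, and kills
all lower powers of $x_k$. It treats $M_u$ and the $r_t$ as constants. Applying it to
the hypothesis $\Sch_w=M_w$, we get
\begin{equation}\label{sum}
\Sch_v=M_u\,(x_k+\dots+x_m+r_1+\dots+r_c).
\end{equation}

Applying $\partial_m$ to \eqref{sum} gives $\Sch_u=M_u$, so $u$ is good by induction.
Then $v$ is good too, because $D(v)$ only adds a single box in a row below $D(u)$. By
Part~1, $\Sch_v=M_v$. Comparing \eqref{products} with \eqref{sum} yields
\[
r_1+\dots+r_{c-1}=0 .
\]
Hence none of $(k,j_1),\dots,(k,j_{c-1})$ is movable, and row $k$ of $D(w)$ has at
most one movable box. The rows above it are those of $D(u)$, and the rows below it are
empty. So $w$ is good. \qed

\section{Proof of Theorem \ref{key}}

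This section is not needed for Theorem~\ref{main}. It uses the Lemma and one
classical fact (see \cite{RS}): if $\alpha_1\le\dots\le\alpha_n$, then $\kappa_\alpha$
is the Schur polynomial of $\lambda=(\alpha_n,\dots,\alpha_1)$, that is, the generating
function of the semistandard tableaux of shape $\lambda$ with entries in $[n]$.

\paragraph{If.}
For weakly decreasing $\alpha$, both sides equal $x^\alpha$. Otherwise
$\alpha_{i+1}=\alpha_i+1$ for some $i$. The composition $s_i\alpha$ also satisfies the
condition and has fewer increasing pairs. By the Lemma and induction,
$M_\alpha=\pi_iM_{s_i\alpha}=\pi_i\kappa_{s_i\alpha}=\kappa_\alpha$.

\paragraph{Only if.}
The recursion defines a Laurent polynomial $\kappa_\alpha$ for every
$\alpha\in\mathbb Z^n$. We first show that
\begin{equation}\label{top}
\kappa_\alpha=x_n^{\alpha_n}\kappa_{(\alpha_1,\dots,\alpha_{n-1})}
+(\text{terms of lower degree in }x_n),
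\end{equation}
by induction on $n$, the case $n=1$ being trivial. The operators
$\pi_1,\dots,\pi_{n-2}$ treat $x_n$ as a constant, so we may assume
$\alpha_1\ge\dots\ge\alpha_{n-1}$. Write $\alpha=(\beta,a,b)$. If $a\ge b$, then
$\kappa_\alpha=x^\alpha$ and we are done. Otherwise $a$ is a least part of $\alpha$, so
$\kappa_\alpha=\pi_{n-1}(x_n^a\kappa_{(\beta,b)})$. By induction,
$x_n^a\kappa_{(\beta,b)}$ is $x^\beta x_{n-1}^bx_n^a$ plus terms in which both
$x_{n-1}$ and $x_n$ have exponent less than $b$. The operator $\pi_{n-1}$ preserves
the span of such terms, and it sends $x_{n-1}^bx_n^a$ to
$x_{n-1}^bx_n^a+x_{n-1}^{b-1}x_n^{a+1}+\dots+x_{n-1}^ax_n^b$. This proves \eqref{top}.

The substitution $x_i\mapsto1/x_{n+1-i}$ exchanges $\pi_i$ with $\pi_{n-i}$, so it sends
$\kappa_\alpha$ to $\kappa_{(-\alpha_n,\dots,-\alpha_1)}$. Thus \eqref{top} gives both
of the coefficient formulas
\[
[x_n^{\alpha_n}]\,\kappa_\alpha=\kappa_{(\alpha_1,\dots,\alpha_{n-1})},\qquad
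[x_1^{\alpha_1}]\,\kappa_\alpha=\kappa_{(\alpha_2,\dots,\alpha_n)}(x_2,\dots,x_n).
\]
The same formulas hold with $M$ in place of $\kappa$. Indeed, if $C\le D$, then row $n$
of $C$ is contained in row $n$ of $D$, and row $1$ of $C$ contains row $1$ of $D$. So
each coefficient selects the $C$ that agree with $D$ in the row concerned, and that row
can be deleted from both.

It follows that the equality $\kappa_\alpha=M_\alpha$ passes to every consecutive
subsequence of $\alpha$. A shortest counterexample to the ``only if'' statement
therefore has $\alpha_n-\alpha_1\ge2$, and
$\alpha_i\le\alpha_1+1\le\alpha_n-1\le\alpha_i$ for $1<i<n$. In particular, it is
weakly increasing. Each column $S$ of $D(\alpha)$ is then a final segment of $[n]$, so
every $R\subseteq[n]$ of the same size has $R\le S$. Hence $M_\alpha$ generates all
fillings of $\lambda=(\alpha_n,\dots,\alpha_1)$ from $[n]$ with strictly increasing
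columns, while $\kappa_\alpha$ generates only the semistandard ones. The last two
columns of $\lambda$ have fewer than $n$ boxes, so some such filling has a first row
ending in $2,1$. This filling is not semistandard, which contradicts
$\kappa_\alpha=M_\alpha$. \qed

\end{document}
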